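# Two Ratios Suffice: Short Proofs and a Gap in Deciding Probabilistic Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Hermanns, Eisenbrand and Jansen state that strong simulation on a probabilistic model with $n$ states and size $m$ can be decided in time $O(m^2n)$, and weak simulation on a Markov chain in time $O(m^2n^3)$. We give a short self-contained proof of the second bound, which reduces each simulation test to the product of two Hall ratios. We also prove the bounded-fanout case of the first bound. **We do not prove the general $O(m^2n)$ bound, which is their main theorem.** We show that its published proof has a gap, and we prove two weaker bounds in its place.

## 1. Introduction

Simulation preorders justify replacing a system by an abstraction during model checking. They are computed by starting from a large relation and deleting pairs that fail a local test. For probabilistic systems this test is a flow problem, whose network loses edges as the relation shrinks.

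Zhang et al. [ZHEJ08] derive their $O(m^2n)$ bound for strong simulation by keeping the distance function of the preflow algorithm across these deletions. This step is incorrect, because a deletion can make the distance function invalid (Example 4.3). The example refutes the proof, not the bound. We have not been able to recover the bound for arbitrary real probabilities.

The table lists the running times that we do prove. Here $M=m+n$, and $g$ is the largest support size of a distribution.

| Problem | Stated in [ZHEJ08] | Proved here |
|---|---|---|
| Strong, general | $O(m^2n)$ | only $O(M^2g^3)$ |
| Strong, probabilities in $\frac1D\mathbb Z$ | $O(m^2n)$ | $O(M^2D\log 2g)$ expected |
| Strong, bounded fanout | $O(n^2)$ | $O(n^2)$ |
| Weak, in space $O(n^2)$ | $O(m^2n^3)$ | $O(m^2n^3)$ |
| Weak, bounded fanout, discrete time | $O(n^5)$ | $O(n^4)$ |
| Weak, bounded fanout, continuous time | $O(n^4)$ | $O(n^2)$ |

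For $m\ge n$, the first two rows reach $O(m^2n)$ when $g^3=O(n)$ or $D\log 2g=O(n)$, respectively. On dense chains with arbitrary probabilities they do not improve on [BEM00].

The main simplification concerns weak simulation. The original proof computes all breakpoints of a parametric network and shows that one of them can serve as a witness. It then searches among them using maximum flows of maximum cost. We replace these steps by one inequality, $\lambda_1\lambda_2\le1$.

**Related Works.** Baier et al. gave polynomial algorithms for strong simulation using flows [BEM00] and for weak simulation using linear programs [BHK04]. Crafa and Ranzato [CR12] later treated strong simulation by abstract interpretation. We know of no published correction of the gap. Our worklists follow [HHK95, ZHEJ08], and the translation of weak simulation into valid flows, which we prove again, is from [ZHEJ08].

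Section 3 rests on classical ideas. Lemma 3.1 combines Gale's theorem [Gal57], push and relabel [GT88], label gaps [DM89] and Dinkelbach's iteration [Din67], in the manner of [GGT89]. Lemma 3.2 is the weighted Mendelsohn–Dulmage theorem [MD58]. The random weights of Section 4.3 resemble the perturbed leader of [KV05]. Charging deletions to the decrease of an optimum appears in decremental matching [JJST22].

**Outline of The Paper.** Section 2 fixes the definitions, and Section 3 proves two lemmas on flows. Sections 4 and 5 treat strong and weak simulation, and can be read independently. Section 6 states the problem that remains.

## 2. Preliminaries

### 2.1. Markov Models

A function applied to a set denotes a sum, as in $\mu(X)=\sum_{x\in X}\mu(x)$. For a relation $R$, we write $R(X)$ for the image of $X$. A *distribution* on a finite set $S$ is a map $\mu:S\to[0,1]$ with $\mu(S)\le1$.

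A *model* has a set $S$ of $n$ states, a labelling $L$, and finitely many transitions $(s,\alpha,\mu,\rho)$. Each consists of a source state, an action, a distribution and an exit rate. This describes continuous-time probabilistic automata, and the other models are special cases:

- In a *probabilistic automaton* (PA), all exit rates are $1$.
- A *fully probabilistic system* is a PA with one action and one transition per state. We write $\mathbf P(s,\cdot)$ for the distribution of $s$ and $\mathit{post}(s)$ for its support.
- A *discrete-time Markov chain* (DTMC) also satisfies $\mathbf P(s,S)\in\{0,1\}$.
- A *continuous-time Markov chain* (CTMC) is a DTMC with exit rates $\rho(s)\ge0$ instead, where $\rho(s)>0$ exactly when $\mathit{post}(s)\ne\emptyset$.

As in [ZHEJ08], $m$ is the total size of all supports, plus the number of transitions in the case of automata. Put $M=m+n$, and let $g\ge1$ be the largest support size. Then $g\le\min(m,n)$, and the sum of $|\mathit{Supp}(\mu)|+1$ over all transitions is at most $M$. Bounded fanout implies $g=O(1)$ and $M=O(n)$. Arithmetic operations and comparisons have unit cost.

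### 2.2. Strong and Weak Simulation Relations

Write $\mu\sqsubseteq_R\nu$ if some $f:S\times S\to\mathbb R_{\ge0}$, vanishing outside $R$, satisfies $f(u,S)=\mu(u)$ and $f(S,v)\le\nu(v)$ for all $u,v$.

This agrees with the definition by weight functions on $S\cup\{\bot\}$. A weight function restricts to such an $f$. Conversely, $f$ extends to a weight function by $f(\bot,v)=\nu(v)-f(S,v)$ and $f(\bot,\bot)=1-\nu(S)$.

**Definition 2.1.** A relation $R$ is a *strong simulation* if $s_1Rs_2$ implies the following: $L(s_1)=L(s_2)$, and for every transition $(s_1,\alpha,\mu,\rho)$ there is a transition $(s_2,\alpha,\nu,\rho')$ with $\rho\le\rho'$ and $\mu\sqsubseteq_R\nu$.

**Definition 2.2** ([BKHW05]). In a DTMC or CTMC, write $s_1\precapprox_Rs_2$ if $L(s_1)=L(s_2)$ and there are functions $\delta_i:\mathit{post}(s_i)\to[0,1]$ such that, with $K_i=\sum_u\delta_i(u)\mathbf P(s_i,u)$, the following hold.

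1. If $\delta_1(u)<1$ then $uRs_2$. If $\delta_2(v)<1$ then $s_1Rv$.
2. If $K_1,K_2>0$, there is a function $\Delta\ge0$, supported on $R\cap(\mathit{post}(s_1)\times\mathit{post}(s_2))$, with
$$K_1\Delta(u,S)=\delta_1(u)\mathbf P(s_1,u),\qquad K_2\Delta(S,v)=\delta_2(v)\mathbf P(s_2,v).$$
3. *In a DTMC:* for each $u$ with $\delta_1(u)>0$ there is a path $s_2,w_1,\dots,w_k,v$, with $k\ge0$, such that $uRv$ and $s_1Rw_j$ for all $j$. *In a CTMC:* $K_1\rho(s_1)\le K_2\rho(s_2)$.

The relation $R$ is a *weak simulation* if $s_1Rs_2$ implies $s_1\precapprox_Rs_2$.

The conditions imposed on a pair are monotone in $R$. Hence there is a largest strong simulation $\precsim$ and a largest weak simulation $\precapprox$.

## 3. Maximum Flow Problems

Let $A$ and $B$ be disjoint finite sets with positive weights $\mu$ and $\nu$, and let $E\subseteq A\times B$. When $A$ and $B$ are sets of states, we take disjoint copies. A *flow* is a function $f:A\times B\to\mathbb R_{\ge0}$ vanishing outside $E$. The *Hall ratio* is
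$$\lambda(\mu,\nu,E)=\max_{\emptyset\ne X\subseteq A}\frac{\mu(X)}{\nu(E(X))}.$$
It is $0$ if $A$ is empty, and $\infty$ if some element of $A$ has no neighbour.

A flow determines *arcs* on $A\cup B$. Each $(u,v)\in E$ gives an arc $v\to u$ of infinite capacity, and pushing along it increases $f(u,v)$. If $f(u,v)>0$, there is also an arc $u\to v$ of capacity $f(u,v)$, and pushing along it decreases $f(u,v)$. Thus an edge with positive flow gives arcs in both directions.

**Lemma 3.1.** *Let $\gamma\ge0$ be real. A flow with $f(u,B)=\mu(u)$ and $f(A,v)\le\gamma\nu(v)$ for all $u,v$ exists iff $\gamma\ge\lambda$. The ratio $\lambda$ can be computed in time $O(N^3)$ and space $O(N^2)$, where $N=|A|+|B|$.*

*Proof.* Such a flow gives $\mu(X)\le\gamma\nu(E(X))$ for every $X$, so $\gamma\ge\lambda$ is necessary. For the rest we may assume $0<\lambda<\infty$. Define the excesses
$$e(u)=f(u,B)-\mu(u)\quad(u\in A),\qquad e(v)=\gamma\nu(v)-f(A,v)\quad(v\in B).$$
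It suffices to compute some $\gamma\le\lambda$ and a flow without negative excess. Scaling down the rows of $f$ then gives the required flow, and necessity forces $\gamma=\lambda$.

Start with $\gamma=0$, $f=0$ and heights $d(x)=0$. While some excess is negative, perform the following *round*.

1. Let $k$ be the least positive integer that is not a height, and let $W=\{x\mid d(x)<k\}$. Set $\gamma\gets\max\{\gamma,\ \mu(W\cap A)/\nu(W\cap B)\}$.
2. Visit the vertices $x\in W$ in order of decreasing height. While $e(x)>0$, take an arc $x\to y$ with $d(y)=d(x)-1$, and push the minimum of $e(x)$ and its capacity. If no such arc is left while $e(x)>0$, raise $d(x)$ by one and end the round.

Two invariants hold:

- Every arc $x\to y$ satisfies $d(x)\le d(y)+1$. A push creates only an upward arc, and a vertex is raised only when it has no downward arc.
- Every vertex with negative excess lies in $A$ and has height $0$. No step turns an excess negative, and only vertices with positive excess are raised.

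At the start of a round, height $0$ is occupied, so $k\le N$. Heights therefore never exceed $N$, and at most $N^2$ rounds end with a raise.

Since height $k$ is empty, no arc enters $W$. Hence $E(W\cap A)\subseteq W\cap B$. As $W\cap A\ne\emptyset$, the quotient in step 1 is defined and at most $\lambda$. Moreover, no flow passes between $W$ and its complement, so after step 1
$$e(W)=\gamma\nu(W\cap B)-\mu(W\cap A)\ge0.$$
Pushes go only to vertices of $W$ that have not yet been visited. If the round ends without a raise, no excess in $W$ is positive, so all excesses in $W$ are zero. By the second invariant the algorithm then stops.

It remains to count the work. With bucket sorting, a round spends $O(N)$ time on step 1, on ordering $W$, and on the pushes that empty a vertex.

To find downward arcs, each $x$ moves a pointer through the $N$ vertices and resets it when $x$ is raised. A vertex $y$ that has been passed need not be reconsidered before the reset, because heights only grow and new arcs point upward. A push that does not empty $x$ removes its arc and so advances the pointer. The pointers move $O(N^3)$ times in total. ∎

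Now fix $A_0\subseteq A$ and $B_0\subseteq B$. For $\gamma>0$, call a flow *$\gamma$-valid* if $f(u,B)\le\mu(u)$ and $f(A,v)\le\gamma\nu(v)$ for all $u,v$, with equality on $A_0$ and on $B_0$. Restricting $E$ as appropriate, put
$$\lambda_1=\lambda(\mu|_{A_0},\nu,E),\qquad\lambda_2=\lambda(\nu|_{B_0},\mu,E^{-1}).$$

**Lemma 3.2.** *A $\gamma$-valid flow exists iff $\lambda_1\le\gamma$ and $\gamma\lambda_2\le1$.*

*Proof.* For necessity, apply Lemma 3.1 to $f$ on $A_0\times B$ and to the transpose of $f/\gamma$ on $A\times B_0$.

Conversely, since $\lambda_1\le\gamma$, some flow satisfies all the inequalities with equality on $A_0$. By compactness, choose such a flow maximising $f(A,B_0)$. Suppose that $f(A,v_0)<\gamma\nu(v_0)$ for some $v_0\in B_0$, and let $W$ be the set of vertices reachable from $v_0$ along arcs.

Suppose $W$ contains a vertex of $B\setminus B_0$, or some $u\in A$ with $f(u,B)<\mu(u)$. Pushing a small amount along a path from $v_0$ to that vertex keeps the constraints and increases $f(A,B_0)$, which is impossible.

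So $Y=W\cap B$ lies in $B_0$, and every vertex of $W\cap A=E^{-1}(Y)$ is saturated. No flow passes between $W$ and its complement, hence
$$\mu(E^{-1}(Y))=f(A,Y)<\gamma\nu(Y).$$
This contradicts $\gamma\lambda_2\le1$. ∎

## 4. Algorithms for Deciding Strong Simulations

### 4.1. Basic Algorithm

A *candidate* is a pair of transitions $t=(s_1,\alpha,\mu,\rho)$ and $t'=(s_2,\alpha,\nu,\rho')$ with $\rho\le\rho'$. Write $a$ and $b$ for the two support sizes. The sum of $(a+1)(b+1)$ over all candidates is at most $M^2$.

A *monitor* for a candidate is told of each deletion from $R\cap(\mathit{Supp}(\mu)\times\mathit{Supp}(\nu))$. It reports once, as soon as $\mu\sqsubseteq_R\nu$ fails. This may happen before any deletion.

**Lemma 4.1.** *Apart from the cost of one monitor per candidate, $\precsim$ can be computed in time and space $O(M^2)$.*

*Proof.* Start with $R=\{(s_1,s_2)\mid L(s_1)=L(s_2)\}$. For every transition $t$ and state $s_2$, count the candidates $(t,t')$ such that $t'$ leaves $s_2$ and the monitor has not reported. When this counter is zero, initially or later, put $(s_1,s_2)$ on a worklist, where $s_1$ is the source of $t$.

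Repeatedly take a pair $(u,v)$ from the worklist. If it is still in $R$, delete it, inform the monitors concerned, and update the counters.

By monotonicity, no pair of $\precsim$ is ever deleted. When the worklist is empty, $R$ is a strong simulation, so it equals $\precsim$.

To find the monitors concerned with $(u,v)$, pair the transitions whose support contains $u$ with those whose support contains $v$. Over all $(u,v)$ this takes time $O(M^2)$. There are at most $Mn$ counters, and each causes at most one insertion. ∎

**Theorem 4.2.** *For every model, $\precsim$ can be computed in time $O(M^2g^3)$ and space $O(M^2)$. For bounded fanout, both bounds are $O(n^2)$.*

*Proof.* By Lemma 3.1, $\mu\sqsubseteq_R\nu$ holds iff the Hall ratio on the two supports is at most $1$. Let each monitor compute this ratio at the start and after each of its at most $ab$ deletions. This costs $O((ab+1)g^3)$, and all monitors can share their workspace. Now apply Lemma 4.1. ∎

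### 4.2. The Gap in the Reuse of Distance Functions

The monitor of [ZHEJ08, §4.2], called Smf, uses the usual network from a source through $A$ and $B$ to a sink $\tau$. It keeps a *valid* distance function, for which $d(\tau)=0$ and $d(x)\le d(y)+1$ on every residual edge $(x,y)$.

To delete $(u,v)$, Smf subtracts $f(u,v)$ from the flow on $(v,\tau)$ and sets $f(u,v)$ to zero. It then resumes the preflow algorithm with the old $d$. The justification given is that no residual edge has been created. But if $f(u,v)$ was positive, the saturated edge $(v,\tau)$ has just become residual.

**Example 4.3.** Let $|A|=|B|=3$ and $E=A\times B$, with all weights $\frac13$. Flow values stay multiples of $\frac13$, so a flow of value $1$ is a perfect matching. After the first computation, every vertex of $A$ has pushed and hence has distance at least $1$.

Delete a matched edge $(u,v)$. If $d$ is now invalid, we are done. Otherwise the preflow algorithm matches $u$ with some $v'\ne v$. In doing so, $v'$ pushes flow back to its former partner, so $d(v')\ge2$.

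Now delete $(u,v')$. The edge $(v',\tau)$ becomes residual although $d(v')>d(\tau)+1$. Thus $d$ is invalid, while a perfect matching still exists.

Any such pair of deletions occurs in some PA. For the $j$th deletion, give $u$ and all states of $B$ a transition with a fresh action. Let these transitions lead to the start of a common path, with one exception: the state to be separated from $u$ leads to a path whose labels first differ after $j$ steps.

The correctness proof for Smf needs $d$ to be valid, and its running time analysis needs $d$ never to decrease. In the example these requirements cannot both be met. Lemma 3.1 is not affected, since it never creates a negative excess.

### 4.3. An Improved Algorithm for Rational Probabilities

Some work can still be shared between deletions. In this subsection we allow exponential random variables to be drawn at unit cost.

**Theorem 4.4.** *If all probabilities are multiples of $1/D$, then $\precsim$ can be computed without error in expected time $O(M^2D\log2g)$ and space $O(M^2)$.*

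*Proof.* We construct a monitor. The cases $\mu(S)=0$ and $\mu(S)>\nu(S)$ are trivial. Otherwise add to $A$ a vertex of weight $\nu(S)-\mu(S)$, permanently adjacent to all of $B$, and multiply all weights by $D$. We must now maintain a *complete* flow, meaning one that saturates both sides. Its value is at most $D$, and there are at most $K=(a+1)b$ edges.

Give each edge an independent exponential reward $w(e)$ of mean $1$. We maintain an integral complete flow of maximum reward by successive shortest paths [AMO93]. That is, we keep prices with $p(u)+p(v)\ge w(u,v)$ on all edges, and with equality on edges that carry flow. Such prices certify that a complete flow is optimal. Initially $f=0$, $p=\max w$ on $A$, and $p=0$ on $B$.

One unit of flow can be added in time $O(K)$, as follows. By symmetry, let $B$ be the smaller side. Run Dijkstra's algorithm from the unsaturated vertices of $A$. An edge has length $p(u)+p(v)-w(u,v)$ from $u$ to $v$, and length $0$ backwards if it carries flow. Vertices of $A$ can be settled as soon as they are reached, so the search costs $O(K+|B|^2)=O(K)$.

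If no unsaturated vertex of $B$ is reached, no complete flow exists, and the monitor reports. Otherwise augment along a shortest path to such a vertex. Truncate all distances at the length of this path, add them to the prices on $A$, and subtract them from the prices on $B$. The price conditions are preserved.

To delete an edge $e$, discard its $f(e)$ units and augment $f(e)$ times. The initial computation needs at most $D$ augmentations, and so does the deletion that destroys feasibility.

Monitors never err, so the sequence of deletions in Lemma 4.1 does not depend on the rewards. Let $E_0\supset\dots\supset E_r$ be the feasible edge sets seen by our monitor, where $E_i=E_{i-1}\setminus\{e_i\}$. Let $\Phi_i$ be the maximum reward on $E_i$, and let $x_i$ be the flow on $e_i$ when it is deleted.

Fix all rewards except $z=w(e_i)$, and write $\Phi_{i-1}=\varphi(z)$. This function is convex and piecewise linear, with $\varphi'(z)=x_i$ for all but finitely many $z$. Also $\varphi(0)\ge\Phi_i$. Integration by parts gives
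$$\int_0^\infty\varphi'(z)e^{-z}\,dz=\int_0^\infty\varphi(z)e^{-z}\,dz-\varphi(0),$$
so $\mathbb E[x_i]\le\mathbb E[\Phi_{i-1}-\Phi_i]$. Summing over $i$,
$$\mathbb E\Big[\sum_ix_i\Big]\le\mathbb E[\Phi_0]\le D\,\mathbb E[\max w]\le D(1+\ln K).$$
The monitor therefore takes expected time $O(KD\log2K)$ and space $O(K)$. Lemma 4.1 completes the proof. ∎

**Remark 4.5.** For $D\le n^{O(1)}$, time $O(M^2n)$ follows from a much deeper result. Consider a network with $k$ edges and integer capacities polynomial in $k$. Van den Brand et al. [B+24] decide deterministically, after each edge deletion, whether a given integer demand can still be routed, in total time $k^{1+o(1)}$. Use this as the monitor when $a+b>n^{1/3}$, and use the monitor of Theorem 4.2 otherwise. Each then costs $O((a+1)(b+1)n)$. The cited theorem contains the whole difficulty, so we do not count this as a simpler proof.

## 5. Algorithms for Deciding Weak Simulations

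### 5.1. The Ratio Test

Fix a relation $R$ and equally labelled states $s_1,s_2$. Use the notation of Section 3 with
$$A=\mathit{post}(s_1),\quad B=\mathit{post}(s_2),\quad\mu=\mathbf P(s_1,\cdot),\quad\nu=\mathbf P(s_2,\cdot),$$
$$E=R\cap(A\times B),\quad A_0=A\setminus R^{-1}(s_2),\quad B_0=B\setminus R(s_1).$$
Condition 1 of Definition 2.2 says exactly that $\delta_1=1$ on $A_0$ and $\delta_2=1$ on $B_0$. Below, the condition $\lambda_1\lambda_2\le1$ includes the requirement that both ratios are finite.

**Lemma 5.1.** *If $A_0=\emptyset$, then $s_1\precapprox_Rs_2$. Otherwise $s_1\precapprox_Rs_2$ is equivalent to the following.*

- *(a) In a DTMC with $B_0=\emptyset$: every $u\in A_0$ has a path as in Condition 3.*
- *(b) In a DTMC with $B_0\ne\emptyset$: $\lambda_1\lambda_2\le1$.*
- *(c) In a CTMC: $\lambda_1\lambda_2\le1$ and $\lambda_1\rho(s_1)\le\rho(s_2)$.*

*Proof.* If $A_0=\emptyset$, take $\delta_1=0$ and $\delta_2=1$. In case (a), the paths are necessary because $\delta_1=1$ on $A_0$. They suffice, because we may take $\delta_2=0$ and let $\delta_1$ be the indicator of $A_0$.

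In cases (b) and (c), first suppose $s_1\precapprox_Rs_2$. Then $K_1>0$. Also $K_2>0$, by $B_0\ne\emptyset$ in case (b) and by Condition 3 in case (c). Conditions 1 and 2 show that $K_1\Delta$ is a $\gamma$-valid flow for $\gamma=K_1/K_2$. Lemma 3.2 gives $\lambda_1\le\gamma$ and $\lambda_2\le1/\gamma$, so $\lambda_1\lambda_2\le1$. In a CTMC we also get $\lambda_1\rho(s_1)\le\gamma\rho(s_1)\le\rho(s_2)$.

Conversely, put $\gamma=\lambda_1>0$. Lemma 3.2 gives a $\gamma$-valid flow $f$, whose value $F=f(A,B)$ is positive. Set
$$\delta_1(u)=\frac{f(u,B)}{\mu(u)},\qquad\delta_2(v)=\frac{f(A,v)}{\gamma\nu(v)},\qquad\Delta=\frac fF.$$
Then $K_1=F$ and $K_2=F/\gamma$, and Conditions 1 and 2 hold. In a DTMC, $\delta_1(u)>0$ implies $f(u,v)>0$ for some $v$, and the path $s_2,v$ satisfies Condition 3. In a CTMC, Condition 3 reads $\lambda_1\rho(s_1)\le\rho(s_2)$, which was assumed. ∎

### 5.2. An Algorithm for DTMCs and CTMCs

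**Theorem 5.2.** *The preorder $\precapprox$ can be computed in space $O(n^2)$, in time $O(M^2g^3)$ for CTMCs and $O(M^2g^3+n^2mM)$ for DTMCs. Both time bounds are $O(m^2n^3)$. For bounded fanout they are $O(n^2)$ and $O(n^4)$, respectively.*

*Proof.* Let $R$ and a duplicate-free worklist both start with all equally labelled pairs. Repeatedly take a pair from the worklist and apply Lemma 5.1, letting the pair pass for now in case (a). If it fails, delete it from $R$.

Whenever a pair $(x,y)$ is deleted, add to the worklist all $(s_1,s_2)\in R$ with
$$x\in\mathit{post}(s_1)\cup\{s_1\},\qquad y\in\mathit{post}(s_2)\cup\{s_2\}.$$
Only for these pairs can $A_0$, $B_0$ or $E$ change. A pair is thus tested at most $1+(|A|+1)(|B|+1)$ times. By Lemma 3.1 each test costs $O(g^3)$, so the total is $O(M^2g^3)$.

For a CTMC, stop when the worklist is empty. For a DTMC, run the following *pass* whenever it is empty.

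1. For each $s_1$ and each $u\in\mathit{post}(s_1)$, search backwards from $R(u)$, using only states of $R(s_1)$ as intermediate states. In time $O(M)$ this finds every $s_2$ that has a path as in Condition 3.
2. Mark $(s_1,s_2)\in R$ if, for some such $u$, the state $s_2$ was not found and $(u,s_2)\notin R$.

Marked pairs violate Definition 2.2. Delete them and return to the worklist, or stop if there are none. There are at most $n^2+1$ passes, each of cost $O(mM)$.

Every deleted pair fails $\precapprox_R$, so monotonicity keeps $\precapprox$ inside $R$. At the end, every pair of $R$ satisfies the criterion of Lemma 5.1. Hence $R$ is a weak simulation and equals $\precapprox$.

We store only the chain, the relation, the worklist and the data of one test or pass, which takes space $O(n^2)$. Finally, $g\le\min(m,n)$ gives
$$M^2g^3\le2m^2g^3+2n^2g^3\le4m^2n^3,\qquad n^2mM\le2m^2n^3.$$
For bounded fanout, substitute $g=O(1)$ and $M=O(n)$. ∎

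## 6. Conclusion and Future Work

Two elementary flow lemmas give the weak simulation bounds of [ZHEJ08] in full, and improve them for bounded fanout. They also give the $O(n^2)$ bound for strong simulation with bounded fanout.

The $O(m^2n)$ bound for arbitrary real probabilities remains unproved here, and its original proof does not establish it. By Lemma 4.1, for $m\ge n$ it would follow from a monitor with total time $O((a+1)(b+1)n)$. Finding such a monitor is the remaining problem.
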